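\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{An elementary proof of the phase transition\\ in exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Radin--Yin phase diagram for
two-parameter exponential random graphs, including the formula for the free
energy, without graph limits or large deviation theory.
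\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 05C80; secondary 82B26.\\
\emph{Key words.} Exponential random graphs, phase transitions, entropy.

\section{Introduction}

An exponential random graph is a Gibbs distribution on the simple graphs with
$n$ vertices. In the models considered here one parameter controls the density
of edges and another controls the density of a fixed subgraph. Mean-field
calculations of Park and Newman \cite{PN1,PN2} indicated that these densities
can respond abruptly to the parameters, and Chatterjee and Diaconis \cite{CD}
proved this for triangles. Radin and Yin \cite{RY} then found the whole phase
diagram of every attractive model in the class: the free energy is analytic
away from one curve of first order transitions, which terminates at a critical
point. Our purpose is to prove their theorem from the definition of the model,
using only conditional expectation, linear algebra and calculus.

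The original proof has three layers. The large deviation principle of
Chatterjee and Varadhan \cite{CV}, which rests on Szemer\'edi's regularity
lemma, expresses the free energy as a maximum over graph limits. This is
reduced in \cite{CD} to a maximum over one variable, by H\"older's inequality
in the attractive case and through Euler--Lagrange equations for weak
repulsion. Finally, the local maximizers of the one-variable problem are
followed in \cite{RY} through a $V$-shaped region of parameters, an analysis
which later papers quote or adapt (e.g., \cite{AZ,DLY}). There are now several
substitutes for the first layer, among them the general mean-field bounds of
\cite{CDe,El,Au} and the entropy method of Kozma and Samotij \cite{KS}. The
closest to ours is that of Dupuis and Medvedev \cite[Section 5]{DM}. In proving
a large deviation principle on the space of graph limits, they reveal the edges
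one at a time, apply the chain rule for entropy, and compare the graph with its
matrix of conditional edge probabilities. We borrow this device, and show that
for the present problem it can be used at fixed $n$, with no limit space. We
replace the second layer by one inequality for $p$ numbers, and the third by a
monotonicity argument involving only global maximizers.

\section{Statement of results}

Let $H_1$ be a single edge and let $H_2$ be a finite simple graph having
$p\ge2$ edges. For a simple graph $G$ on $[n]=\{1,\dots,n\}$, write $t(H,G)$
for the fraction of maps $V(H)\to[n]$ that are homomorphisms from $H$ to $G$.
Given $\beta=(\beta_1,\beta_2)\in\R^2$, we assign to $G$ the probability
\begin{equation}\label{model}
\PR_n^\beta(G)=e^{n^2[T(G)-\psi_n(\beta)]},\qquad
T(G)=\beta_1t(H_1,G)+\beta_2t(H_2,G),
\end{equation}
where $\psi_n(\beta)$ makes the total mass equal to one. Set
\begin{equation}\label{crit}
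\beta^c=(\beta_1^c,\beta_2^c)
=\left(\frac12\log(p-1)-\frac{p}{2(p-1)},\ \frac{p^{p-1}}{2(p-1)^p}\right).
\end{equation}

\begin{theorem}\label{One}
For every $H_2$, the limit $\psi_\infty(\beta)=\lim_{n\to\infty}\psi_n(\beta)$
exists throughout the half-plane $\beta_2>-2/p$. There is a continuous,
strictly decreasing function $q$ with $q(\beta_1^c)=\beta_2^c$ such that
$\psi_\infty$ is real analytic in this half-plane off the curve
\[
\gamma=\{(\beta_1,q(\beta_1)):\beta_1\le\beta_1^c\}.
\]
Both first partial derivatives of $\psi_\infty$ jump across $\gamma$ at each of
its points other than $\beta^c$. At $\beta^c$ they exist and equal their limits
as $\beta\to\beta^c$ off $\gamma$, while all three second partial derivatives
tend to $+\infty$ in that limit.
\end{theorem}

\begin{theorem}\label{Two}
When $H_2$ is the $p$-star $K_{1,p}$, the limit $\psi_\infty$ also exists and is
real analytic at every point with $\beta_2\le0$.
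\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{RY}. The first of those
is stated for $\beta_2\ge0$ and proved for $\beta_2>-2/[p(p-1)]$, so our range
is somewhat larger when $p\ge3$.
\end{remark}

\begin{corollary}\label{Corr}
The complement of $\gamma$ in the half-plane $\beta_2\ge0$ is one phase. The
transition is of first order on $\gamma\setminus\{\beta^c\}$ and of second
order at $\beta^c$.
\end{corollary}

The terminology comes from statistical mechanics. The function $\psi_n$ is a
free energy density: its first derivatives are the means of $t(H_1,G)$ and
$t(H_2,G)$, and its Hessian is $n^2$ times their covariance matrix. Following
\cite{RY}, we read off the phases from its limit.

\begin{definition}
A \emph{phase} is a maximal connected set of parameters on which $\psi_\infty$
is analytic. The \emph{order} of the transition at a point of its boundary is
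the least $j$ for which some partial derivative of $\psi_\infty$ of order $j$
fails to extend continuously to that point.
\end{definition}

\section{Proofs}

For $u\in[0,1]$, with the convention $0\log0=0$, put
\[
s(u)=-\tfrac12u\log u-\tfrac12(1-u)\log(1-u),\qquad
l_\beta(u)=\beta_1u+\beta_2u^p+s(u),
\]
and let $\phi(\beta)=\max_{[0,1]}l_\beta$. Note that
$s''(u)=-1/[2u(1-u)]\le-2$. We begin by proving the formula of Chatterjee and
Diaconis \cite{CD} in the range that we need.

\begin{theorem}\label{free}
If $\beta_2>-2/p$, or if $H_2$ is a $p$-star, then
$\psi_n(\beta)\to\phi(\beta)$.
\end{theorem}

Call a symmetric $n\times n$ matrix $W$ with zero diagonal and entries in
$[0,1]$ a \emph{weighted graph}, and identify simple graphs with their
adjacency matrices. Writing $\Av_f$ for the average over all maps
$f:V(H)\to[n]$, set
\[
t(H,W)=\Av_f\prod_{ab\in E(H)}W_{f(a)f(b)},\qquad
S(W)=\frac1{n^2}\sum_{i,j=1}^ns(W_{ij}).
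\]
This extends $t$, and with it $T$, to weighted graphs.

\begin{lemma}\label{flat}
Under either hypothesis of Theorem \ref{free}, every weighted graph satisfies
$T(W)+S(W)\le\phi(\beta)$.
\end{lemma}

\begin{proof}
Suppose $\beta_2>-2/p$, and consider a point of $[0,1]^p$ maximizing
\[
L(x_1,\dots,x_p)=\beta_2x_1\cdots x_p+\frac1p\sum_{k=1}^p[\beta_1x_k+s(x_k)].
\]
If two of its coordinates are $v-d$ and $v+d$ with $d>0$, replace both by $v$.
The sum of the coordinates is unchanged, and their product grows by
$\theta d^2$ for some $\theta\in[0,1]$. Since $s(u)+u^2$ is concave,
$\sum_ks(x_k)$ grows by at least $2d^2$. So $L$ grows by at least
$(\beta_2\theta+2/p)d^2>0$, which is impossible. The coordinates are therefore
all equal, and $\max L=\phi(\beta)$. For each edge $ab$ of $H_2$ and uniformly
random $f$, the pair $(f(a),f(b))$ is uniform on $[n]^2$. Hence
\[
T(W)+S(W)=\Av_f L\bigl((W_{f(a)f(b)})_{ab\in E(H_2)}\bigr)\le\phi(\beta).
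\]

There remains the $p$-star with $\beta_2<0$. Let $u=t(H_1,W)$ be the mean entry
of $W$. Jensen's inequality gives $S(W)\le s(u)$ and
$t(H_2,W)=\frac1n\sum_i(\frac1n\sum_jW_{ij})^p\ge u^p$, so
$T(W)+S(W)\le l_\beta(u)$.
\end{proof}

Now let $X$ be a random graph with law (\ref{model}). Order the pairs
$\{i,j\}$ of distinct vertices in any fixed way and, as in \cite{DM}, define a
random weighted graph $P$ by
\[
P_{ij}=\E[X_{ij}\mid X_e \text{ for all pairs $e$ preceding }\{i,j\}].
\]
The next proof combines the telescoping sum of the counting lemma \cite{LS}
with the four-cycle bound familiar from quasirandom graphs \cite{CGW}.

\begin{lemma}\label{close}
For every finite simple graph $H$,
$\E|t(H,X)-t(H,P)|\le|E(H)|\,(2/n)^{1/4}$.
\end{lemma}

\begin{proof}
Let $D=X-P$, and let $\|D\|$ be its Euclidean operator norm. Changing $X$ to
$P$ on one edge of $H$ at a time writes $t(H,X)-t(H,P)$ as a sum of $|E(H)|$
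averages. In each, one edge $ab$ carries $D$ and every other edge carries $X$
or $P$. Fix $f$ outside $\{a,b\}$. No other edge contains both $a$ and $b$, so
the average over $f(a)$ and $f(b)$ has the form
$n^{-2}\sum_{i,j}y_iD_{ij}z_j$ with $y,z\in[0,1]^n$. Thus
\[
|t(H,X)-t(H,P)|\le|E(H)|\,\|D\|/n.
\]
Since $D$ is symmetric,
\[
\|D\|^4\le\tr D^4=\sum_{i,j,k,r}D_{ij}D_{jk}D_{kr}D_{ri}.
\]
A term with four distinct indices involves four distinct pairs. Given all
$X_e$ preceding the last of these pairs, three factors are determined and the
fourth has mean zero, so the term has mean zero. As $D$ has zero diagonal, any
other nonzero term has $i=k$ or $j=r$. There are at most $2n^3$ such terms,
each at most $1$. Hence $\E\|D\|\le(\E\|D\|^4)^{1/4}\le(2n^3)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Every graph has positive probability, so $0<P_{ij}<1$ for $i\ne j$. Multiplying
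successive conditional probabilities gives
\[
n^2[T(X)-\psi_n]=\log\PR_n^\beta(X)
=\sum_{i<j}\bigl[X_{ij}\log P_{ij}+(1-X_{ij})\log(1-P_{ij})\bigr].
\]
Given the $X_e$ preceding $\{i,j\}$, the summand has mean $-2s(P_{ij})$. Taking
expectations and then applying Lemmas \ref{close} and \ref{flat}, we get
\begin{equation}\label{upper}
\psi_n=\E[T(X)+S(P)]=\E[T(P)+S(P)]+O(n^{-1/4})\le\phi(\beta)+O(n^{-1/4}).
\end{equation}

For the lower bound let $Y$ have independent edges of probability $u\in(0,1)$,
and let $Q$ be its law. Then $e^{n^2\psi_n}=\E[e^{n^2T(Y)}/Q(Y)]$, and by
Jensen's inequality
\[
\psi_n\ge\E T(Y)-n^{-2}\,\E\log Q(Y)=\E T(Y)+(1-1/n)s(u).
\]
All but a fraction $O(1/n)$ of the maps $V(H)\to[n]$ are injective, so
$\E t(H,Y)\to u^{|E(H)|}$. Therefore $\liminf\psi_n\ge l_\beta(u)$ for every
$u\in(0,1)$, and so $\liminf\psi_n\ge\phi(\beta)$.
\end{proof}

We turn to the function $l_\beta$. From here on a \emph{maximizer} is always a
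global one, and $c=(p-1)/p$.

\begin{proposition}\label{max}
There is a continuous, strictly decreasing function $q$ with
$q(\beta_1^c)=\beta_2^c$ whose graph $\gamma$ over $(-\infty,\beta_1^c]$ has
the following properties.
\begin{enumerate}
\item[(a)] For $\beta\in\R^2\setminus\gamma$, the function $l_\beta$ has a
unique maximizer $u(\beta)\in(0,1)$. It is continuous in $\beta$, and
$l_\beta''(u(\beta))<0$.
\item[(b)] The only maximizer of $l_{\beta^c}$ is $c$, and
$l_{\beta^c}''(c)=0$. All maximizers of $l_\beta$ tend to $c$ as
$\beta\to\beta^c$.
\item[(c)] At any other point of $\gamma$ there are exactly two maximizers,
$u_-<c<u_+$. They are the limits of $u(\beta)$ as $\beta$ approaches that point
from below and from above $\gamma$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
As in \cite{RY}, we write the derivatives in the form
\[
l_\beta'(u)=\beta_1+p\beta_2u^{p-1}-\tfrac12\log\frac u{1-u},\qquad
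l_\beta''(u)=p(p-1)u^{p-2}[\beta_2-m(u)],
\]
where $m(u)=1/[2p(p-1)u^{p-1}(1-u)]$ decreases strictly on $(0,c]$ and
increases strictly on $[c,1)$. Substitution shows that $m(c)=\beta_2^c$, and
that $l_\beta'(c)=l_\beta''(c)=0$ exactly when $\beta=\beta^c$. Since
$l_\beta'(0+)=+\infty$ and $l_\beta'(1-)=-\infty$, every maximizer $u$ is
interior, and so satisfies $l_\beta'(u)=0$ and $\beta_2\le m(u)$. We make five
observations.

\smallskip
(i) \emph{If $\beta^{(k)}\to\beta$ and $u_k$ maximizes $l_{\beta^{(k)}}$, then
every limit point of $(u_k)$ maximizes $l_\beta$.} This holds because
$l_\beta(u)$ is jointly continuous.

\smallskip
(ii) \emph{For $\beta_2\le\beta_2^c$ the maximizer is unique, and for
$\beta_2>\beta_2^c$ the point $c$ is not a maximizer.} In the first case
$l_\beta$ is strictly concave, and in the second $l_\beta''(c)>0$.

\smallskip
(iii) \emph{Each of $[0,c]$ and $[c,1]$ contains at most one maximizer.} If
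$u\le c$ is a maximizer, then $m>m(u)\ge\beta_2$ on $(0,u)$. So $l_\beta$ is
strictly concave on $[0,u]$ and has no smaller maximizer. The case $u\ge c$ is
symmetric.

\smallskip
(iv) \emph{If $l_\beta''(u)=0$ at a maximizer $u$, then $\beta=\beta^c$.} Here
$\beta_2=m(u)$. If $u\ne c$, then $l_\beta''>0$ strictly between $u$ and $c$,
which with $l_\beta'(u)=0$ gives the contradiction $l_\beta(c)>l_\beta(u)$. So
$u=c$ and $l_\beta'(c)=l_\beta''(c)=0$.

\smallskip
(v) \emph{If $\alpha\le\beta$ coordinatewise and $\alpha\ne\beta$, then every
maximizer $u$ of $l_\alpha$ is strictly smaller than every maximizer $v$ of
$l_\beta$.} This is the usual argument of comparative statics (cf.\
\cite{ES}). The function $g=l_\beta-l_\alpha$ has $g'>0$ on $(0,1)$, and
\[
g(v)-g(u)=[l_\beta(v)-l_\beta(u)]+[l_\alpha(u)-l_\alpha(v)]\ge0.
\]
Thus $v\ge u$, and equality would give $g'(u)=l_\beta'(u)-l_\alpha'(u)=0$.

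\smallskip
Let $A_-$ and $A_+$ be the sets of $\beta\in\R^2$ for which $l_\beta$ has a
maximizer in $[0,c]$ and in $[c,1]$, respectively. They cover the plane, and
they are closed by (i). Fix one coordinate of $\beta$. As the other tends to
$+\infty$, we have $l_\beta(1)-l_\beta(u)\to\infty$ uniformly on $[0,c]$. As it
tends to $-\infty$, we have $l_\beta(0)-l_\beta(u)\to\infty$ uniformly on
$[c,1]$. So every horizontal or vertical line meets both sets and, being
connected, meets $\Gamma=A_-\cap A_+$. By (v), no two distinct points of
$\Gamma$ are comparable coordinatewise. Therefore $\Gamma$ is the graph of a
strictly decreasing bijection $q:\R\to\R$, and such a bijection is continuous.

The strictly concave function $l_{\beta^c}$ is stationary at $c$. Together with
(i) this gives (b). It also shows that $\beta^c\in\Gamma$, so
$\gamma=\Gamma\cap\{\beta_2\ge\beta_2^c\}$. By (ii) and (iii), there are
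exactly two maximizers $u_-<c<u_+$ when $\beta\in\Gamma$ and
$\beta_2>\beta_2^c$, and only one otherwise. Now (a) follows from (i) and (iv).
Finally, comparing $\beta$ with $(\beta_1,q(\beta_1))$ in (v) shows that
$u(\beta)<c$ below $\Gamma$ and $u(\beta)>c$ above it, so (i) gives the limits
in (c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{One} and \ref{Two}]
By Theorem \ref{free}, $\psi_\infty$ exists and equals $\phi$ for
$\beta_2>-2/p$, and in the whole plane for stars. It remains to differentiate
$\phi$, which we do implicitly, as in \cite{RY}. We use the analytic implicit
function theorem \cite{KP}: near a zero at which $\partial F/\partial u\ne0$,
the zero set of a real analytic function $F(\beta,u)$ is the graph of a real
analytic function of $\beta$.

Take $F(\beta,u)=l_\beta'(u)$. By Proposition \ref{max}(a), $u=u(\beta)$ is
analytic on the open set $\R^2\setminus\gamma$, and hence so is
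$\phi(\beta)=l_\beta(u(\beta))$. As $\gamma$ lies in the half-plane
$\beta_2>0$, this already proves Theorem \ref{Two}. Differentiating the
identities $\phi=l_\beta(u)$ and $l_\beta'(u)=0$ yields, off $\gamma$,
\begin{equation}\label{der}
\nabla\phi=(u,u^p),\qquad
\nabla^2\phi=\frac1{-l_\beta''(u)}
\begin{pmatrix}1&pu^{p-1}\\ pu^{p-1}&p^2u^{2p-2}\end{pmatrix}.
\end{equation}
By part (c), the first derivatives jump across $\gamma\setminus\{\beta^c\}$ by
the positive amounts $u_+-u_-$ and $u_+^p-u_-^p$. By parts (a) and (b), as
$\beta\to\beta^c$ off $\gamma$ we have $u\to c>0$, while $l_\beta''(u)\to0$
through negative values. So $\nabla\phi\to(c,c^p)$, and every entry of
$\nabla^2\phi$ tends to $+\infty$. Lastly, for any $\beta$ and any maximizer
$v$ of $l_\beta$, the definition of $\phi$ gives
\[
(\beta-\beta^c)\cdot(c,c^p)\le\phi(\beta)-\phi(\beta^c)
\le(\beta-\beta^c)\cdot(v,v^p).
\]
Since $v\to c$ as $\beta\to\beta^c$, the function $\phi$ is differentiable at
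$\beta^c$, with gradient $(c,c^p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corr}]
From a point above $\gamma$, move to the right. From a point below it, move
down to $\beta_2=0$ and then to the right. Either path avoids $\gamma$ and
reaches the convex set $\{\beta_1>\beta_1^c,\ \beta_2\ge0\}$, so the complement
of $\gamma$ in the half-plane is connected. The function $\phi$ is continuous,
being $1$-Lipschitz in each parameter, and Theorem \ref{One} gives the orders
of the transitions.
\end{proof}

\section{Summary}

The phase diagram of \cite{RY} comes from two sources. The first is the exact
identity $\psi_n=\E[T(X)+S(P)]$ in (\ref{upper}). A fourth moment bound lets us
replace $X$ by $P$ there, and the result is bounded for each realization of $P$
separately. This is why no regularity lemma or compact space of graph limits is
needed. The bound itself, Lemma \ref{flat}, treats attraction and weak
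repulsion together, so analyticity on the line $\beta_2=0$ requires no separate
argument.

The second is that maximizers increase strictly with both parameters. The set
of parameters admitting a maximizer on each side of $(p-1)/p$ is then forced to
be a continuous decreasing curve, and there is no need to construct the
$V$-shaped region around it. That region, the asymptote of $q$, and the
convergence of the random graph in the cut metric are further results of
\cite{RY}. They are not part of its main theorems, and we have neither used nor
reproved them.

\end{document}
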